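\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Mat}{\mathrm{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{char}

\title{Skew Fields of Fractions of Rings with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a ring with involution can embed in a skew field without embedding in any skew field to which the involution extends. We also determine how far this can fail. If a ring with involution $R$ embeds in a skew field, then the sizes $n$ for which $R$ embeds, compatibly with involutions, in $n\times n$ matrices over some skew field are the even numbers together with all odd numbers from some point $m\in\{1,3,5,\dots,\infty\}$ on. Every $m$ occurs for a finitely generated hereditary algebra over any given field, and over a subfield of $\mathbb{R}$ the involution can be taken to be positive definite. Finally, no finite list of first-order conditions detects whether the involution extends to a skew field of fractions.
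\end{abstract}

\maketitle

\section{Overview}

Rings and their homomorphisms are unital. A \emph{$*$-ring} is a ring with an involution, and a \emph{$*$-homomorphism} is a ring homomorphism commuting with the given involutions. An injective $*$-homomorphism is a \emph{$*$-embedding}. A nonzero ring is an \emph{$N$-fir} if every right ideal generated by at most $N$ elements is free of unique rank. It is a \emph{semifir} if it is an $N$-fir for all $N$.

\medskip

Let $R$ be a $*$-ring which embeds in a skew field. In general $R$ has many non-isomorphic skew fields of fractions, and the involution permutes them: it sends $\psi:R\to E$ to the embedding $x\mapsto\psi(x^*)$ of $R$ in $E^\op$. The involution extends to $E$ exactly when these two are isomorphic. Thus the embedding problem for rings with involution comes down to the ordinary one and the following question.

\begin{quote}
\emph{If a $*$-ring embeds in a skew field, does it $*$-embed in a skew field with involution?}
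\end{quote}

The answer is positive for the familiar classes of embeddable rings. For Ore domains the skew field of fractions is unique. For semifirs one uses Cohn's universal skew field of fractions (Theorem~\ref{TH:cohn}). Enveloping algebras of Lie algebras were treated by Cimpri\v{c} \cite{Cim}, and group algebras having a Hughes-free skew field of fractions by Ferreira, Gon\c{c}alves and S\'anchez \cite{FGS}. All these arguments use a distinguished skew field of fractions, and we know of no earlier answer for arbitrary rings. We show that the answer is negative, and we measure the failure as follows.

\begin{dfn}
For a $*$-ring $R$, let $\Delta(R)$ be the set of $n\geq 1$ for which there are a skew field $D$, an involution $\tau$ of $\Mat_n(D)$ and a $*$-embedding $R\to(\Mat_n(D),\tau)$. For $m\in\{1,3,5,\dots,\infty\}$, put
\[
\Delta_m=\{n\geq 1 : n\text{ is even or }n\geq m\}.
\]
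\end{dfn}

The question asks whether $1\in\Delta(R)$.

\begin{thm}\label{TH:main}
\begin{enumerate}
\item[(i)] If a $*$-ring $R$ embeds in a skew field, then $\Delta(R)=\Delta_m$ for some $m\in\{1,3,5,\dots,\infty\}$.
\item[(ii)] Let $k$ be a field, let $N\geq 1$ and let $m\in\{1,3,5,\dots,\infty\}$. There is a finitely generated $k$-algebra $R$ with a $k$-linear involution such that $R$ embeds in a skew field and $\Delta(R)=\Delta_m$. It can be chosen to be a hereditary $N$-fir and, if $k\subseteq\mathbb{R}$, to be positive definite: $\sum_i x_i^*x_i=0$ only when all $x_i$ are $0$.
\end{enumerate}
\end{thm}

In particular, the positive result for semifirs does not extend to $N$-firs for any $N$. This leads to the next statement, which is a counterpart of Cohn's theorem \cite{Co74} that embeddability in a skew field is not finitely axiomatizable.

\begin{cor}\label{CR:axioms}
There is no first-order sentence in the language of $*$-rings which, among the $*$-rings embeddable in skew fields, holds precisely in those that $*$-embed in skew fields with involution.
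\end{cor}

Our examples are instances of Bergman's universal constructions \cite{Be74}. Restricting maps to simple artinian rings by means of relations among projective modules is an idea from that paper and from Schofield's book \cite{Sch}. The point here is to impose relations which are stable under duality, but whose solutions in integral ranks all give some module and its dual different ranks.

\medskip

Section~\ref{SEC:forms} proves part (i) of Theorem~\ref{TH:main} by passing from involutions to hermitian forms. Section~\ref{SEC:algebras} introduces the algebras we need and embeds them in skew fields, and Section~\ref{SEC:involutions} equips them with involutions. Section~\ref{SEC:examples} contains the proofs of part (ii) and of Corollary~\ref{CR:axioms}.

\section{Adding Hyperbolic Planes}\label{SEC:forms}

We rely on two known results.

\begin{thm}[Cohn]\label{TH:cohn}
\begin{enumerate}
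\item[(i)] The ring coproduct of skew fields over a common subfield is a semifir containing each of them.
\item[(ii)] Let $S$ be a semifir. The ring obtained by universally inverting all full matrices over $S$ is a skew field containing $S$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S5.3]{Co95} and \cite[\S7.5]{Co06}.
\end{proof}

Recall that an $n\times n$ matrix is \emph{full} if it is not a product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. If $S$ has an involution, then conjugate transposition preserves fullness. By the universal property, the involution therefore extends to the skew field in (ii).

\begin{thm}[First]\label{TH:first}
Let $(A,\tau)$ be a simple artinian ring with involution in which $0$ and $1$ are the only idempotents fixed by $\tau$. Then $A$ is a skew field, or $A\cong\Mat_2(F)$ for a field $F$.
\end{thm}

\begin{proof}
This is the simple case of \cite[Th.~8.2]{Fi}.
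\end{proof}

If $\theta$ is an involution of a ring $D$ and $a$ is a matrix over $D$, we write $a^{\theta T}$ for the result of transposing $a$ and applying $\theta$ to its entries.

\begin{lem}\label{LM:form}
Let $n$ be odd, let $D$ be a skew field and let $\tau$ be an involution of $A=\Mat_n(D)$. Then there are an involution $\theta$ of $D$ and an invertible matrix $G=G^{\theta T}$ such that $(A,\tau)$ is isomorphic to $\Mat_n(D)$ with the involution $a\mapsto G^{-1}a^{\theta T}G$.
\end{lem}

\begin{proof}
Write $1$ as a sum of as many nonzero orthogonal $\tau$-fixed idempotents $f_i$ as possible. Theorem~\ref{TH:first} applies to each $f_iAf_i$, so each $f_i$ has rank $1$ or $2$. As $n$ is odd, one of them, say $f$, has rank $1$.

Identify $D$ with $fAf$, let $\theta$ be the restriction of $\tau$, and put $V=Af$. Then $A=\End_D(V)$, and $h(x,y)=\tau(x)y$ is a hermitian form on $V$ satisfying $h(ax,y)=h(x,\tau(a)y)$. It is nondegenerate because $\tau(x)Af=0$ implies $x=0$ in the simple ring $A$. Let $G$ be the Gram matrix of $h$ in a $D$-basis of $V$.
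\end{proof}

\begin{lem}\label{LM:amalgam}
Let $(D,\theta)$ be a skew field with involution and let $E$ be a skew field of the same characteristic. Then $(D,\theta)$ $*$-embeds in a skew field with involution which contains a copy of $E$.
\end{lem}

\begin{proof}
The coproduct of $D$, $E$ and $E^\op$ over the prime field has an involution which acts as $\theta$ on $D$ and exchanges $E$ with $E^\op$. Apply Theorem~\ref{TH:cohn} and the observation following it.
\end{proof}

\begin{prp}\label{PR:hyperbolic}
Let $R$ be a $*$-ring and let $\psi:R\to E$ be an embedding in a skew field.
\begin{enumerate}
\item[(i)] Every positive even integer lies in $\Delta(R)$.
\item[(ii)] Let $\varphi:R\to(\Mat_n(D),\tau)$ be a $*$-homomorphism, not necessarily injective, where $n$ is odd and $D$ is a skew field with $\Char D=\Char E$. Then $n+2i\in\Delta(R)$ for all $i\geq 1$.
\end{enumerate}
\end{prp}

\begin{proof}
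For (i), let $D$ be the prime field of $E$ and let $\theta$ be the identity. For (ii), choose $\theta$ and $G$ as in Lemma~\ref{LM:form}. In both cases, Lemma~\ref{LM:amalgam} allows us to enlarge $(D,\theta)$ so that $E\subseteq D$. Define
\[
\eta(x)=\begin{bmatrix}\psi(x)&0\\0&\theta(\psi(x^*))\end{bmatrix},
\qquad
H=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Then $\eta:R\to\Mat_2(D)$ is an injective homomorphism, and $H^{-1}\eta(x)^{\theta T}H=\eta(x^*)$. Thus $\diag(\eta,\dots,\eta)$ is a $*$-embedding for the involution adjoint to $\diag(H,\dots,H)$, which gives (i). For (ii), use $\diag(\varphi,\eta,\dots,\eta)$ and $\diag(G,H,\dots,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}(i)]
Let $m$ be the least odd element of $\Delta(R)$, or $\infty$ if there is none, and apply Proposition~\ref{PR:hyperbolic}. The condition on characteristics is automatic when $\varphi$ is injective.
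\end{proof}

\section{Algebras Defined by Isomorphisms}\label{SEC:algebras}

From now on, $k$ is a field.

\begin{dfn}
A \emph{system} consists of a finite set $\calX$, an element $O\in\calX$, and a finite family of \emph{relations}. A relation $r$ is a pair of nonempty lists of elements of $\calX$, written
\begin{equation}\label{EQ:relation}
r:\quad X_1+\dots+X_p\longrightarrow Y_1+\dots+Y_q .
\end{equation}
A \emph{dimension vector} is a function $d:\calX\to\mathbb{Z}_{\geq0}$ such that $\sum_j d(X_j)=\sum_i d(Y_i)$ for every relation. We denote this common value by $d(r)$. We call $d$ \emph{positive} if it does not take the value $0$.
\end{dfn}

Fix a system, and define a $k$-algebra $\Lambda$ as follows. Its generators are orthogonal idempotents $\eps_X$ ($X\in\calX$) with sum $1$ and, for each relation \eqref{EQ:relation}, the entries of a $q\times p$ matrix $a^r$ and a $p\times q$ matrix $b^r$. They are subject to
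\begin{gather*}
a^r_{ij}=\eps_{Y_i}a^r_{ij}\eps_{X_j},\qquad b^r_{ji}=\eps_{X_j}b^r_{ji}\eps_{Y_i},\\
a^rb^r=\diag(\eps_{Y_1},\dots,\eps_{Y_q}),\qquad b^ra^r=\diag(\eps_{X_1},\dots,\eps_{X_p}).
\end{gather*}
A left $\Lambda$-module $V$ is thus a family of vector spaces $V_X=\eps_XV$ with an arbitrary linear bijection $\bigoplus_jV_{X_j}\to\bigoplus_iV_{Y_i}$ for each relation. In particular, for every dimension vector $d$ there are modules \emph{of dimension $d$}, meaning that $\dim_kV_X=d(X)$ for all $X$. Put
\[
R=\eps_O\Lambda\eps_O,\qquad P_X=\eps_X\Lambda\eps_O .
\]
Each $P_X$ is a right $R$-module, and $P_O=R$. The matrix $a^r$ induces an isomorphism
\begin{equation}\label{EQ:iso}
P_{X_1}\oplus\dots\oplus P_{X_p}\cong P_{Y_1}\oplus\dots\oplus P_{Y_q}.
\end{equation}

The next lemma says that the multiples of any one positive dimension vector suffice to separate the elements of $\Lambda$. Its proof is a linear version of the usual proof that free groups are residually finite.

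\begin{lem}\label{LM:separate}
Let $d$ be a positive dimension vector and let $0\neq x\in\Lambda$. For all sufficiently large $n$, there is a $\Lambda$-module of dimension $nd$ which is not annihilated by $x$.
\end{lem}

\begin{proof}
Choose $Z\in\calX$ with $x\eps_Z\neq0$. By a word of length $t$ we mean a product $g_t\cdots g_1\eps_Z$, where the $g_i$ are entries of the matrices $a^r$ and $b^r$. Every word lies in some $\eps_X\Lambda$. Let $L_X^{t}$ be the span of the words of length at most $t$ lying in $\eps_X\Lambda$. This space has finite dimension. Fix $t$ such that $x\eps_Z$ is a linear combination of words of length at most $t$.

Since $d$ is positive, for large $n$ we can choose abstract vector spaces $V_X\supseteq L_X^{t+1}$ of dimension $nd(X)$. Given a relation \eqref{EQ:relation}, put
\[
A=\bigoplus_jL^t_{X_j},\qquad B=\bigoplus_iL^t_{Y_i},\qquad C=A+b^rB\subseteq\bigoplus_jL^{t+1}_{X_j}.
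\]
Left multiplication by $a^r$ maps $C$ injectively onto $a^rA+B\subseteq\bigoplus_iL^{t+1}_{Y_i}$. The spaces $\bigoplus_jV_{X_j}$ and $\bigoplus_iV_{Y_i}$ have equal dimension, so this map extends to a bijection between them. The bijection agrees with $a^r$ on $A$, and its inverse agrees with $b^r$ on $B$.

These bijections make $V=\bigoplus_XV_X$ into a $\Lambda$-module in which every generator of $\Lambda$ acts on $\bigoplus_XL_X^t$ by left multiplication. Consequently, $x$ sends the vector $\eps_Z\in V_Z$ to $x\eps_Z\neq0$.
\end{proof}

\begin{prp}\label{PR:embeds}
If there is a positive dimension vector $d$ with $d(O)=1$, then $R$ embeds in a skew field.
\end{prp}

\begin{proof}
For $n\geq1$, take countably many generic $n\times n$ matrices over an algebraic closure $\bar k$ of $k$, and let $K_n$ be the field generated over $\bar k$ by their entries. By Amitsur's theorem, these matrices lie in a $\bar k$-subalgebra $D_n$ of $\Mat_n(K_n)$ which is a skew field; see \cite[\S3.2]{Row}.

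For each relation $r$, let $A^r\in\Mat_{d(r)}(D_n)$ be a matrix whose entries are generic matrices, with no generic matrix used twice overall. Viewed over $K_n$, the matrix $A^r$ has independent indeterminates as entries, so its determinant $\delta_r$ is nonzero. Hence $A^r$ is not a zero divisor in the artinian ring $\Mat_{d(r)}(D_n)$, and is invertible there. Cutting $A^r$ and its inverse into blocks of the sizes prescribed by $d$ defines an action of $\Lambda$ on the right $D_n$-vector space $\bigoplus_XD_n^{d(X)}$. Since $d(O)=1$, we get a homomorphism $\psi_n:R\to D_n$.

Let $0\neq x\in R$. The entries of $\psi_n(x)\in\Mat_n(K_n)$ are polynomials in the indeterminates and the $\delta_r^{-1}$. After a choice of bases, every $\Lambda$-module $V$ of dimension $nd$ arises by specializing the indeterminates so that no $\delta_r$ vanishes. This specialization takes $\psi_n(x)$ to the matrix of $x$ on $V_O$. By Lemma~\ref{LM:separate}, $\psi_n(x)\neq0$ for all large $n$. The maps $\psi_n$ therefore embed $R$ in any nonprincipal ultraproduct of the $D_n$, which is a skew field.
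\end{proof}

Call the system \emph{full} if $\Lambda\eps_O\Lambda=\Lambda$. In this case $R$ is Morita equivalent to $\Lambda$, and the $P_X$ are finitely generated projective $R$-modules. To check fullness, note that in \eqref{EQ:relation} each $\eps_{X_j}$ lies in the ideal generated by the $\eps_{Y_i}$.

\begin{prp}\label{PR:fir}
Assume that the system is full and has a dimension vector $d$ with $d(O)=1$ and $d(X)>N$ for all $X\neq O$. Then $R$ is a finitely generated $k$-algebra and a hereditary $N$-fir.
\end{prp}

\begin{proof}
Write $1=\sum_iu_iv_i$ with $u_i\in\Lambda\eps_O$ and $v_i\in\eps_O\Lambda$. Inserting this sum before, after and between the letters of a word shows that $R$ is generated by the elements $\eps_Ou_i$, $v_i\eps_O$ and $v_igu_j$, where $g$ runs over the generators of $\Lambda$.

We use the following result of Bergman \cite[\S5]{Be74}. Let $S$ be a hereditary $k$-algebra, and let $S'$ be obtained from $S$ by adjoining a universal isomorphism between two nonzero finitely generated projective modules. Then $S'$ is hereditary, and every finitely generated projective $S'$-module is induced from one over $S$.

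The algebra $\Lambda$ is obtained from $k^{\calX}$ by finitely many such steps. The projective modules involved are nonzero, because no $\eps_X$ vanishes on a module of dimension $d$. Hence $\Lambda$ is hereditary, and its finitely generated projective right modules are direct sums of the $\eps_X\Lambda$. By Morita equivalence, $R$ is hereditary, and its finitely generated projective right modules are direct sums of the $P_X$.

Let $V$ be a $\Lambda$-module of dimension $d$. By fullness, $P_X\otimes_RV_O\cong V_X$. Since $\dim_kV_O=1$, free $R$-modules have unique rank. A right ideal $I$ with at most $N$ generators is projective, hence isomorphic to a summand of $R^N$. Writing $I\cong\bigoplus_XP_X^{n_X}$ and tensoring with $V_O$ gives $\sum_Xn_Xd(X)\leq N$. Thus $n_X=0$ for $X\neq O$, and $I$ is free.
\end{proof}

\section{Involutions and Ranks}\label{SEC:involutions}

\begin{dfn}
A \emph{$*$-system} is a system with an involution $X\mapsto X^*$ of $\calX$ fixing $O$, and a fixed-point-free involution $r\mapsto r^*$ of the family of relations, such that for $r$ as in \eqref{EQ:relation} we have
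\[
r^*:\quad Y_1^*+\dots+Y_q^*\longrightarrow X_1^*+\dots+X_p^* .
\]
A dimension vector $d$ is \emph{symmetric} if $d(X^*)=d(X)$ for all $X$.
\end{dfn}

Fix a $*$-system. The rules
\[
\eps_X^*=\eps_{X^*},\qquad (a^r_{ij})^*=a^{r^*}_{ji},\qquad (b^r_{ji})^*=b^{r^*}_{ij}
\]
permute the defining equations of $\Lambda$. They therefore define a $k$-linear involution of $\Lambda$, and it restricts to $R$.

\begin{prp}\label{PR:symmetric}
Let $d$ be a symmetric dimension vector with $d(O)>0$.
\begin{enumerate}
\item[(i)] There is a $*$-homomorphism from $R$ to $\Mat_{d(O)}(k)$ with the transpose involution.
\item[(ii)] If $d$ is positive and $k\subseteq\mathbb{R}$, then the $*$-homomorphisms from $R$ to complex matrix algebras with conjugate transposition separate the elements of $R$. In particular, $R$ is positive definite.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Put $V_X=k^{d(X)}$. For each pair $\{r,r^*\}$, let $a^r$ act by any invertible matrix, and let $a^{r^*}$ act by its transpose. For every entry $g$ of the matrices $a^r$ and $b^r$, the block representing $g^*$ is then the transpose of the block representing $g$. The same follows for linear combinations of products of such entries, so the action of $R$ on $V_O$ is a $*$-homomorphism.

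(ii) Let $0\neq x\in R$. A point $(A^r)_r$ of $\prod_r\mathrm{GL}_{nd(r)}(\mathbb{C})$ defines an action of $\Lambda$ on $\bigoplus_X\mathbb{C}^{nd(X)}$. The matrix of $x$ is a regular function of this point. By Lemma~\ref{LM:separate}, we can choose $n$ so that this function is nonzero.

Consider the points at which $A^{r^*}$ is the conjugate transpose of $A^r$ for all $r$. They are Zariski dense, because a polynomial in complex variables $z_i$ and their conjugates $\bar z_i$ which vanishes on a nonempty open set is the zero polynomial. Hence $x$ acts nontrivially at one of them. As in (i), the resulting map $R\to\Mat_{nd(O)}(\mathbb{C})$ is a $*$-homomorphism.
\end{proof}

Conversely, every $*$-embedding gives rise to a symmetric dimension vector.

\begin{prp}\label{PR:obstruction}
Assume that the $*$-system is full and has a positive dimension vector. If $n\in\Delta(R)$, then there is a positive symmetric dimension vector $\ell$ with $\ell(O)=n$.
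\end{prp}

\begin{proof}
Let $\varphi:R\to(A,\tau)$ be a $*$-embedding with $A=\Mat_n(D)$. Let $\ell(X)$ be the length of the right $A$-module $P_X\otimes_RA$. By \eqref{EQ:iso}, $\ell$ is a dimension vector, and clearly $\ell(O)=n$.

Given $X\in\calX$, use fullness to write $\eps_X=\sum_{i=1}^tu_iv_i$ with $u_i\in\eps_X\Lambda\eps_O$ and $v_i\in\eps_O\Lambda\eps_X$. Then $e=(v_iu_j)_{i,j}$ is an idempotent of $\Mat_t(R)$. The map $y\mapsto(v_iy)_i$ is an isomorphism $P_X\to eR^t$, with inverse $(z_i)_i\mapsto\sum_iu_iz_i$. Thus $\ell(X)$ is the number of terms in a decomposition of $\varphi(e)$ into orthogonal primitive idempotents of the simple artinian ring $\Mat_t(A)$.

We have $\eps_X\neq0$, since there is a module of positive dimension. As $\eps_X=\sum_{i,j}u_ie_{ij}v_j$, also $e\neq0$. The injectivity of $\varphi$ now gives $\ell(X)>0$.

Applying the involution yields $\eps_{X^*}=\sum_iv_i^*u_i^*$. The idempotent attached to this expression is $(u_i^*v_j^*)_{i,j}=e^{*T}$, whose image in $\Mat_t(A)$ is $\varphi(e)^{\tau T}$. An anti-automorphism takes orthogonal primitive idempotents to orthogonal primitive idempotents. Therefore $\ell(X^*)=\ell(X)$.
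\end{proof}

\section{Counterexamples}\label{SEC:examples}

Fix $N\geq1$ and put
\[
s=N+1,\qquad u=2s+1 .
\]
In the following $*$-systems, the involution exchanges the symbols $B$ and $C$ and fixes all other symbols. We display one relation from each pair $\{r,r^*\}$, and use coefficients to indicate repeated entries of a list. Since $B$ and $C$ occur only through $B+C$, the relations $r$ and $r^*$ impose the same condition on dimension vectors.

\begin{example}\label{EX:infinite}
Let $\calX=\{O,B,C\}$, with the relation
\[
B+C\longrightarrow uO .
\]
This system is full. Listing values in the order $O,B,C$, it has the dimension vectors
\[
d_1=(1,s,s+1),\qquad d_2=(2,u,u).
\]
Propositions~\ref{PR:embeds} and~\ref{PR:fir}, applied to $d_1$, show that $R$ is a finitely generated hereditary $N$-fir which embeds in a skew field. If $k\subseteq\mathbb{R}$, then $R$ is positive definite by Proposition~\ref{PR:symmetric}(ii), applied to $d_2$.

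If $n\in\Delta(R)$, then Proposition~\ref{PR:obstruction} gives $2\ell(B)=un$. As $u$ is odd, $n$ is even. Together with Proposition~\ref{PR:hyperbolic}(i), this shows that $\Delta(R)=\Delta_\infty$.
\end{example}

\begin{example}\label{EX:finite}
Let $m\geq3$ be odd and put $c=m-2$. Let $\calX=\{O,B,C,T,U\}$, with the relations
\begin{align*}
sc(B+C)+T&\longrightarrow s(cu+1)O,\\
s(cu-1)O+U&\longrightarrow sc(B+C).
\end{align*}
The first relation puts $\eps_B$, $\eps_C$ and $\eps_T$ in $\Lambda\eps_O\Lambda$, and the second then does the same for $\eps_U$. So the system is full. Listing values in the order $O,B,C,T,U$, it has the dimension vectors
\begin{gather*}
d_1=(1,s,s+1,s,s),\qquad d_2=(2,u,u,2s,2s),\\
d_3=\Bigl(c,\ \frac{cu+1}{2},\ \frac{cu+1}{2},\ 0,\ 2sc\Bigr).
\end{gather*}
Here $d_3$ is integral because $cu$ is odd. As before, $d_1$ shows that $R$ is a finitely generated hereditary $N$-fir which embeds in a skew field, and $d_2$ gives positive definiteness when $k\subseteq\mathbb{R}$.

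Proposition~\ref{PR:symmetric}(i), applied to $d_3$, provides a $*$-homomorphism $R\to\Mat_c(k)$. Hence $\Delta_m\subseteq\Delta(R)$ by Proposition~\ref{PR:hyperbolic}.

For the reverse inclusion, let $n\in\Delta(R)$ be odd and choose $\ell$ as in Proposition~\ref{PR:obstruction}. With $j=\ell(B)=\ell(C)$, the two relations read
\[
\ell(T)=s\bigl(n-c(2j-un)\bigr),\qquad \ell(U)=s\bigl(n+c(2j-un)\bigr).
\]
Both numbers are positive, so $n>c\,|2j-un|$. Since $2j-un$ is odd, we get $n>c$. Since $n$ and $c$ are odd, $n\geq c+2=m$. Thus $\Delta(R)=\Delta_m$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{TH:main}(ii)]
For $m=1$, take $R=k$. The remaining values of $m$ are covered by Examples~\ref{EX:infinite} and~\ref{EX:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:axioms}]
We use the ultraproduct argument of \cite{Co74}. Suppose that $\sigma$ is such a sentence, and let $R_N$ be the ring of Example~\ref{EX:infinite} for the parameter $N$. Then $\sigma$ fails in every $R_N$. By \L o\'s's theorem, it fails in a nonprincipal ultraproduct $S$ of the $R_N$.

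For each $t$, being a $t$-fir is a first-order property of nonzero rings. Indeed, it means that whenever a row and a column of length at most $t$ have product zero, this relation can be made trivial by an invertible matrix \cite[\S2.3]{Co06}. The property holds in $R_N$ for all $N\geq t$, so $S$ is a semifir. By Theorem~\ref{TH:cohn}(ii), $S$ $*$-embeds in a skew field with involution. Hence $\sigma$ holds in $S$, a contradiction.
\end{proof}

The obstruction above was read off from projective modules, but the phenomenon also occurs for connected graded algebras.

\begin{example}
Let $R$ be as in Example~\ref{EX:infinite}, and let $x_1,\dots,x_p$ be a $*$-stable set of algebra generators. Adjoin a central variable $z=z^*$, and let $R'$ be the $k$-subalgebra of $R[z]$ generated by $z,x_1z,\dots,x_pz$. This is a connected graded $*$-algebra generated in degree $1$. If $R$ embeds in a skew field $E$, then $R'$ embeds in the skew field $E(z)$.

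A $*$-embedding of $R'$ in a skew field with involution would extend to a $*$-embedding of the central localization $R'[z^{-1}]=R[z,z^{-1}]$. This ring contains $R$, and $1\notin\Delta(R)$. Thus $1\notin\Delta(R')$.
\end{example}

These constructions do not produce group algebras. We leave open whether a group algebra that embeds in a skew field must $*$-embed in one, for the involution $g\mapsto g^{-1}$.

\end{document}
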